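\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\bbZ}{\mathbb Z}\newcommand{\bbQ}{\mathbb Q}\newcommand{\bbR}{\mathbb R}
\newcommand{\bbG}{\mathbb G}
\newcommand{\cA}{\mathcal A}\newcommand{\cI}{\mathcal I}\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}\newcommand{\cT}{\mathcal T}\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\frB}{\mathfrak B}\newcommand{\frU}{\mathfrak U}\newcommand{\frX}{\mathfrak X}
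\newcommand{\frZ}{\mathfrak Z}\newcommand{\frm}{\mathfrak m}
\newcommand{\HK}{\mathrm{HK}}\newcommand{\rig}{\mathrm{rig}}\newcommand{\gp}{\mathrm{gp}}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Spwf}{Spwf}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\trop}{trop}

\begin{document}
\title{A rigid analytic Hyodo--Kato correspondence for isocrystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We lift the rigid Hyodo--Kato isomorphism of Ertl and Yamada to an equivalence of tensor categories. It matches overconvergent connections with unipotent local monodromy on the generic fibre with log isocrystals with nilpotent residues on the special fibre, and it preserves cohomology. No Frobenius structure, properness or smoothness is needed. A second version holds for all fs log schemes and all non-Liouville groups of exponents. We show that the non-Liouville condition cannot be removed.
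\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Fix a complete discrete valuation ring $V$ with maximal ideal $\frm=(\pi)$, whose fraction field $K$ has characteristic $0$ and whose residue field $k$ is perfect of characteristic $p$. Put $W=W(k)$ and $F=W[1/p]$. The theorem of Hyodo and Kato \cite{HK} recovers the de Rham cohomology of a proper semistable $V$-scheme from its log special fibre $Y$. Following work of Gro\ss e-Kl\"onne \cite{GK2}, Ertl and Yamada \cite{EY} found a direct analytic form of this comparison. They spread $Y$ out over the open unit disk with coordinate $s$ and adjoin, after Kim and Hain \cite{KH1}, a variable $u$ with $du=-d\log s$. Their map $\Psi_{\pi,q}$ is evaluation at $s=\pi$, $u=-\log_q\pi$, where $\log_q$ is a branch of the logarithm. They prove that it depends only on the branch, and that in the strictly semistable case it is a quasi-isomorphism over $K$ \cite[\S4]{EY}.

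Coefficients have been treated by Ogus \cite{Og}, for $F$-crystals in the crystalline setting, and by Yamada \cite{Ya}, who extends the theorem of \cite{EY} to unipotent log overconvergent $F$-isocrystals. Yamada's coefficients are \emph{absolute} isocrystals: they come with a connection in the direction of $s$. A connection on the generic fibre has no such structure in general. For unipotent connections this difficulty is overcome by the comparison theorems for fundamental groups and homotopy types of Vologodsky \cite{Vo} and of Kim and Hain \cite{KH2}. More recent work extends Hyodo--Kato theory to rigid spaces without a chosen model, to motives and stacks \cite{CN,BGV,ABLRS}, and to integral cohomology \cite{BS}. As far as we know, none of these results attaches an object on $Y$ to a given non-unipotent connection on the generic fibre.

Our aim is to do this. For $a\in\frm$ let $V^a$ be $\Spwf V$ with the log structure $1\mapsto a$, so that $V^\pi=V^\sharp$ has the canonical log structure. We introduce a category $\HK(Y)$ of modules with connection over the Kim--Hain algebra $\cO[u]$. Let $\cI(Y/V^a)$ be the category of log overconvergent isocrystals on $Y/V^a$ which have nilpotent residues and, if $a\ne0$, are unipotent on annuli inside residue classes (Definition \ref{def: exponents}). If $Y$ is the special fibre of a strictly semistable $\cX$, the objects of $\cI(Y/V^\sharp)$ are connections on the generic fibre of $\cX$, and their log rigid cohomology is their de Rham cohomology.

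\begin{main}\label{thm: A}
Let $Y$ be an fs log scheme which is saturated over the log point $k^0$. For all $a\in\frm$ and $c\in K$, evaluation at $s=a$, $u=-c$ is a tensor equivalence $\Psi_{a,c}\colon\HK(Y)\to\cI(Y/V^a)$, and
\[R\Gamma_\HK(Y,M)\xrightarrow{\ \cong\ }R\Gamma_\rig(Y/V^a,\Psi_{a,c}M)\qquad\text{for all }M\in\HK(Y).\]
In particular $\Psi_{\pi,\log_q\pi}\circ\Psi_{0,0}^{-1}$ is a tensor equivalence
\[\cI(Y/V^0)\xrightarrow{\ \cong\ }\cI(Y/V^\sharp)\]
which preserves cohomology. It depends on $\log_q$ but not on $\pi$.
\end{main}

The quasi-isomorphism of \cite{EY} is the case where $Y$ is strictly semistable and $M$ is the unit object. Taking $M=E[u]$ gives it for every absolute isocrystal $E$ with nilpotent residues. The theorem reaches well beyond such coefficients: already on a curve of genus two it applies to connections which are not subquotients of any such $E$. It also gives a Hyodo--Kato isomorphism for pro-algebraic fundamental groups.

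Two hypotheses remain in Theorem \ref{thm: A}, namely saturation and unipotence of the local monodromy. Both disappear if we remove the fibre $s=0$ and the horizontal boundary, and adjoin further powers of $s$. Let $C\supset K$ be complete and algebraically closed.

\begin{main}\label{thm: B}
Let $Y$ be any fs log scheme over $k^0$. Let $\Sigma$ be a group without Liouville numbers such that $\bbZ\subset\Sigma=\bbQ\Sigma\cap\bbZ_p$. Let $0\neq a\in\frm$ and $c\in C$, and let $\chi\colon\Sigma\to C^\times$ be a homomorphism with $\chi(1)=a$. Then evaluation at $s^\alpha=\chi(\alpha)$, $u=-c$ is a tensor equivalence from Hyodo--Kato modules over $\cO[s^\Sigma][u]$ to punctured isocrystals on $Y/V^a$ with exponents in $\Sigma$, both with coefficients in $C$. It preserves cohomology.
\end{main}

Every subgroup of $\bbZ_p$ without Liouville numbers lies in such a $\Sigma$. An example is the group of algebraic numbers in $\bbZ_p$. This range is the best possible.

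\begin{main}\label{thm: C}
Let $\Sigma\subset\bbZ_p$ be a group containing $\bbZ$ and a Liouville number, let $Y$ be the semistable curve $xy=0$, and let $K$ be sufficiently ramified. For $b\in\{0,p\}$, no exact functor from isocrystals on $Y/V^\sharp$ with exponents in $\Sigma$ to isocrystals on $Y/V^b$ is compatible with the canonical identification over the smooth locus of $Y$.
\end{main}

\subsubsection*{Overview of the paper}
In \S\ref{sec: modules} we define Hyodo--Kato modules and the evaluation functors. The analysis is in \S\ref{sec: toric}, where isocrystals become equivariant bundles on tubes in toric varieties. We show there that they extend uniquely from polyhedral parts of a tube to the whole tube. The method of producing eigensections as limits of polynomials in a derivation is that of Kedlaya \cite[\S3]{Ke1} and Shiho \cite{Sh}, and related results are in \cite{BC,DP,Kas,Wa}. We need it on singular dagger tubes and give full proofs. Theorems \ref{thm: A} and \ref{thm: B} are proved in \S\ref{sec: correspondence}. We work out the example of genus two in \S\ref{sec: example} and prove Theorem \ref{thm: C} in \S\ref{sec: Liouville}.

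\section{Hyodo--Kato modules}\label{sec: modules}

In this section we set up the categories to be compared. We use the weak formal log schemes of \cite[\S1]{EY}.

\begin{notation}
Log structures are Zariski, and $k$-schemes are separated and locally of finite type. Let $V^\varnothing$ be $\Spwf V$ with the trivial log structure, and let $\cS=\Spwf V[[s]]$ with the log structure $1\mapsto s$. Thus $V^a$ is the fibre of $\cS$ at $s=a$. Let $Y$ be an fs log scheme over $k^0$. Its subschemes carry the induced log structure.

A \emph{ray} of an fs monoid $P$ with $P^\gp$ torsion free is a surjection $\lambda\colon P^\gp\to\bbZ$ which spans an edge of the cone dual to $P$. We call $Y$ \emph{saturated over $k^0$} if $\lambda(s)\in\{0,1\}$ for all rays $\lambda$ of all the monoids $\mathcal M_{Y,y}/\cO_{Y,y}^\times$. This is the usual notion \cite{Ts}, and it holds for strictly semistable $Y$.
\end{notation}

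\subsection{Isocrystals and their exponents}

We view a dagger space as a Berkovich space with its sheaf of overconvergent functions. A dagger affinoid is then compact, so its cohomology commutes with filtered colimits, and its coherent modules are acyclic \cite[Prop.\,3.1]{GK1}. By a \v Cech computation, direct sums of coherent modules have the same cohomology as in \cite{EY}. Tubes of Zariski closed sets are open, and tubes of Zariski open sets are closed. Sheaves, vector bundles and cohomology satisfy descent for open coverings and for finite closed coverings.

\begin{lemma}\label{lem: exhaustion}
\begin{enumerate}
\item Let $\kappa\colon\frU\to\frB$ be a morphism of dagger spaces. Suppose that $\frU$ is the union of a sequence of closed sets $\frU_i$ which are topologically proper over $\frB$, each in the interior of the next. A bounded complex of sheaves with no cohomology on any of the sets $\frU_i\cap\kappa^{-1}(b)$ has no cohomology on $\frU$.
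\item Let $M$ be a module on $\frB$ with projective stalks and an integrable log connection. Its de Rham cohomology is unchanged by pull-back to the product of $\frB$ with an open polydisk.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) follows from proper base change and $R\Gamma(\frU,-)=R\varprojlim R\Gamma(\frU_i,-)$. For (2), reduce to a disk with coordinate $z$ and apply (1) to the kernel of restriction to $z=0$. After filtering by the degree of forms on $\frB$, it remains to note that $\partial_z\colon z\cO\to\cO$ is bijective on germs along a closed disk.
\end{proof}

Let $\cT$ be $V^\varnothing$, $\cS$ or $V^a$. A \emph{$\cT$-frame} $(U,\cZ)$ is a quasi-compact locally closed subscheme $U\subset Y$ with a homeomorphic exact closed immersion, over $\cT$, into a strongly log smooth $\cZ/\cT$. We write $\frZ$ for its dagger space and $\frZ^*\subset\frZ$ for the open set on which the log structure is trivial. An $\cS$-frame is also a $V^\varnothing$-frame. Its fibre at $s=a$ is a $V^a$-frame, whose dagger space we denote by $\frZ_a$. Two frames have a product, and Zariski locally on $U\cap U'$ both projections are relative open polydisks with a section \cite[Props.\,1.38, 2.2 and proof of Prop.\,2.5]{EY}.

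\begin{definition}
Let $\cT$ be $V^\varnothing$ or $V^a$. An \emph{isocrystal} on $Y/\cT$ is a system of vector bundles on the spaces $\frZ$, for all $\cT$-frames, which is compatible with pull-back along morphisms of frames. Using the spaces $\frZ^*$ instead, we obtain \emph{punctured isocrystals}. For coefficients in a complete extension $L$ of $K$, we extend scalars of all spaces to $L$.
\end{definition}

By the local sections just mentioned, an isocrystal on $U$ is the same as a bundle on one frame $(U,\cZ)$ with a Taylor isomorphism on its square. So isocrystals are the log overconvergent isocrystals of \cite[Cor.\,2.36]{Ya}. They carry integrable log connections relative to $\cT$. We define $R\Gamma_\rig(Y/\cT,E)$ by simplicial frames as in \cite[Def.\,2.7]{EY}. It is independent of choices by Lemma \ref{lem: exhaustion}(2) and the argument of \cite[Prop.\,2.8]{EY}.

A \emph{covering} of $Y$ will mean a family $\{Y_{ij}\}$, where $\{Y_i\}$ is an open covering and $\{Y_{ij}\}_j$ is a finite closed covering of $Y_i$. Isocrystals and their cohomology satisfy descent for coverings, as one sees on each frame.

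\begin{definition}\label{def: exponents}
Let $\bbZ\subset\Sigma\subset\bbZ_p$ be a subgroup.
\begin{enumerate}
\item A \emph{test annulus} is a morphism $h\colon A\to\frZ^*$ with constant specialisation to $Y$, where $A$ is an open annulus with coordinate $w$ over a complete algebraically closed extension of the coefficient field. We say that $E$ has \emph{exponents in $\Sigma$} if every $h^*E$ is an iterated extension of modules $(\cO,d+\alpha\,d\log w)$ with $\alpha\in\Sigma$.
\item We say that $E$ has \emph{nilpotent residues} if, at every point $x$ of every frame, each log tangent vector which kills all exact forms acts nilpotently on the fibre $E(x)$.
\end{enumerate}
\end{definition}

Both conditions are stable under pull-back, so they can be checked on frames for the members of a covering. Condition (1) is empty over $V^0$, and condition (2) is empty for punctured isocrystals.

A number $\alpha\in\bbZ_p\setminus\bbZ$ is \emph{Liouville} if $\liminf|\alpha-i|^{1/|i|}<1$ as $i\to\pm\infty$ in $\bbZ$. Here and below, $|i|$ is the archimedean absolute value of an index $i$. Until \S\ref{sec: Liouville} we assume that $\Sigma$ contains no Liouville number. We fix a set $\Sigma_0\ni0$ of representatives of $\Sigma/\bbZ$.

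\begin{remark}\label{rem: Fuchs}
Suppose that $\alpha\in\Sigma$ is not a non-zero integer and that $N$ is a nilpotent matrix. Then $w\partial_w+\alpha+N$ is bijective on Laurent series without constant term which converge on $A$. By induction on the rank, the condition on $h^*E$ therefore says that $w\partial_w$ has a constant matrix with eigenvalues in $\Sigma_0$ in some basis. Equivalently,
\[h^*E=\bigoplus_{\alpha\in\Sigma_0}\cO_A\otimes E_\alpha,\]
where $E_\alpha$ is the generalised $\alpha$-eigenspace in the space of sections. The spaces $E_\alpha$ do not change when $A$ shrinks. So the condition is local on the interval of radii. It is stable under direct summands, tensor products and duals. By the $p$-adic Fuchs theorem \cite{CM}, it only asks that the Christol--Mebkhout exponent of $h^*E$ be represented by elements of $\Sigma$.
\end{remark}

\subsection{The evaluation functors}

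We treat two cases in parallel.
\begin{itemize}
\item[(L)] \emph{The logarithmic case.} Here $Y$ is saturated over $k^0$, $L=K$ and $\Sigma=\bbZ$. On an $\cS$-frame put $\cA=\cO[u]$ with $du=-d\log s$. An \emph{evaluation datum} is a pair $\xi=(a,c)\in\frm\times K$.
\item[(P)] \emph{The punctured case.} Here $Y$ is arbitrary, $L=C$ and $\Sigma=\bbQ\Sigma\cap\bbZ_p$, and all spaces and isocrystals are punctured. Put $\cA=\bigoplus_{\alpha\in\Sigma_0}\cO s^\alpha[u]$, where $s^\alpha s^\beta=s^{\alpha+\beta}$, $s^1=s$ and $ds^\alpha=\alpha s^\alpha d\log s$. An \emph{evaluation datum} is a triple $\xi=(a,c,\chi)$ as in Theorem \ref{thm: B}.
\end{itemize}
In either case, $\cI(Y/\cT)$ denotes the category of isocrystals with exponents in $\Sigma$ and nilpotent residues.

\begin{definition}
A \emph{Hyodo--Kato module} $M$ on $Y$ is a system of $\cA$-modules with integrable log connection over $V^\varnothing$, on all $\cS$-frames and compatible with pull-back, with the following property. On each member $Y'$ of some covering, $M$ is a direct summand of $E\otimes\cA$ for some $E\in\cI(Y'/V^\varnothing)$. Morphisms are $\cA$-linear and horizontal. We denote the category by $\HK(Y)$. The de Rham complex of $M$ over $V^\varnothing$ on a simplicial $\cS$-frame defines $R\Gamma_\HK(Y,M)$.
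\end{definition}

The category $\HK(Y)$ has tensor products, internal Homs and images of idempotents. Its cohomology is independent of choices as before.

An evaluation datum gives a ring homomorphism $\cA\to\cO_{\frZ_a}$ with $u\mapsto-c$ and, in case (P), $s^\alpha\mapsto\chi(\alpha)$. Put $\Psi_\xi M=M\otimes_\cA\cO_{\frZ_a}$. The square of an $\cS$-frame specialises to the square of its fibre, so $\Psi_\xi M$ has a Taylor isomorphism. Since $\Psi_\xi(E\otimes\cA)$ is the restriction of $E$ to $V^a$-frames, we obtain a tensor functor and a morphism
\begin{equation}\label{eq: Psi}
\Psi_\xi\colon\HK(Y)\to\cI(Y/V^a),\qquad
\psi_\xi\colon R\Gamma_\HK(Y,M)\to R\Gamma_\rig(Y/V^a,\Psi_\xi M).
\end{equation}
Both commute with restriction to subschemes of $Y$. In case (L), for $M=\cA$ and $\xi=(\pi,\log_q\pi)$, the morphism $\psi_\xi$ is the map $\Psi_{\pi,q,K}$ of \cite{EY}.

\begin{construction}\label{con: toric}
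Near $y\in Y$, choose a chart by $P_0=\mathcal M_{Y,y}/\cO_{Y,y}^\times$ and write $s=w_1\rho_0$ with $\rho_0\in P_0$ and $w_1$ a unit. On a small affine neighbourhood $U$, the ring $\cO(U)$ is generated by units $w_1,\dots,w_n$. This gives a strict closed immersion $U\hookrightarrow\Spec k[P]$ with $P=P_0\oplus\bbZ^n$. Moreover $s$ is the monomial $x^\rho$ for an element $\rho\in P$ which is primitive in $P^\gp$. The weak completion of $\Spwf V[P]^\dagger$ along $U$ is an $\cS$-frame \cite[Cor.\,1.57, Lem.\,1.58]{EY}, which we call \emph{toric}. Closed subschemes and principal open subschemes of $U$ again have toric frames.

Let $T=\Spec L[P^\gp]$ and let $H\subset T$ be the kernel of $\rho$. For a split torus $G$, let $G^\circ\subset G^{\mathrm{an}}$ be the open unit polydisk around $1$. The dagger space of the square of the frame is $T^\circ\times\frZ$ over $V^\varnothing$, and $H^\circ\times\frZ$ over $\cS$. So isocrystals on $U/V^\varnothing$ are $T^\circ$-equivariant bundles on $\frZ$, and isocrystals on $U/V^a$ are $H^\circ$-equivariant bundles on $\frZ_a$. The same holds in the punctured case.
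\end{construction}

\section{Equivariant bundles on toric tubes}\label{sec: toric}

The goal of this section is the extension result, Theorem \ref{thm: extension}. Here $L$ is any complete extension of $K$, and $\Sigma\supset\bbZ$ is any subgroup of $\bbZ_p$ without Liouville numbers.

\begin{notation}\label{not: toric}
Let $P$ be an fs monoid with $P^\gp$ torsion free. Let $Y\subset\Spec k[P]$ be any closed subscheme and $\frZ\subset(\Spec L[P])^{\mathrm{an}}$ its tube. Define $\trop\colon T^{\mathrm{an}}\to\Hom(P,\bbR)$ by $\trop(x)(\gamma)=-\log|x^\gamma|$. For an open polyhedron $\Omega$, that is, a finite intersection of open half-spaces, put $\frZ_\Omega=\frZ^*\cap\trop^{-1}(\Omega)$. If $\rho\in P$ is primitive in $P^\gp$, we also have $H$, $\frZ_a$ and $\frZ_a^*$ as above.

Let $\frU$ be one of these spaces, and let $G$ be $T$ or $H$ accordingly. We write $\cI(\frU)$ for the category of $G^\circ$-equivariant bundles with exponents in $\Sigma$ and nilpotent residues. Whenever $\cI(\frZ)$ or $\cI(\frZ_a)$ occurs, we take $\Sigma=\bbZ$. A \emph{cohomological equivalence} is an equivalence for which the accompanying map on cohomology is an isomorphism for every object.
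\end{notation}

A cocharacter $\nu$ of $G$ acts on an equivariant bundle by a derivation $\theta_\nu$, and $\nu(t)$ acts by the Taylor series $\sum_j(t-1)^j\binom{\theta_\nu}j$. The de Rham complex is the Koszul complex of these derivations, and we write $R\Gamma(\frU,E)$ for its hypercohomology. A Koszul complex is acyclic as soon as one $\theta_\nu$ is bijective.

A function bounded by $1$ on an open annulus has constant reduction. Hence every morphism $h\colon A\to\frU^*$ is a test annulus. By the structure of units on $A$, it differs from a monomial map $h_0(w)=\nu(w)b$ by a map $A\to G^\circ$, and then $h^*E\cong h_0^*E$. So it suffices to test monomial annuli.

Consequently we may twist. Let $\vartheta$ be an endomorphism of $E\in\cI(\frU)$ whose characteristic polynomial is locally constant with roots in $\Sigma$, and let $z$ be a character of $T$. Then $(E,\nabla+\vartheta\,d\log z)$ is equivariant, the action of $t$ being multiplied by $z(t)^\vartheta$, and it has exponents in $\Sigma$. It has nilpotent residues if $\vartheta$ is nilpotent.

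\subsection{Projection along a ray}\label{subsec: ray}

For a ray $\lambda$ of $P$ put $P_\lambda=P\cap\ker\lambda$. Let $D_\lambda$ be the corresponding toric divisor and $Y_\lambda=Y\cap D_\lambda$. In this subsection we assume that $Y=Y_\lambda$. Objects attached to $Y\subset\Spec k[P_\lambda]$ are marked by a prime, so that $T'=T/\lambda(\bbG_m)$. Let $\kappa$ be the retraction onto $D_\lambda$ given by $P_\lambda\subset P$. Let $\gamma_l$ be those members of a finite generating set of $P$ on which $\lambda$ is positive. Then
\begin{equation}\label{eq: tube}
\frZ=\{x\mid\kappa(x)\in\frZ',\ |x^{\gamma_l}|<1\text{ for all }l\}.
\end{equation}
We consider the following surjections $\kappa\colon\frU\to\frB$:
\[\frZ_\Omega\to\frZ'_{\Omega'},\qquad\frZ_a^*\to\frZ_a'^{\,*},\qquad\frZ\to\frZ',\qquad\frZ_a\to\frZ_a'.\]
Here $\Omega'$ is the image of $\{v\in\Omega\mid v(\gamma_l)>0\text{ for all }l\}$. In the second and fourth cases we assume $a\neq0$ and $\lambda(\rho)=0$. Note that $0\in\Omega$ implies $0\in\Omega'$, because $v$ can be a small positive multiple of $\lambda$. Fix a character $z$ with $\lambda(z)=1$. In all four cases
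\[\frU^*=\{(b,z)\in\frB^*\times\bbG_m^{\mathrm{an}}\mid r_1(b)<|z|<r_2(b)\},\]
where $r_1<r_2$ are continuous functions of $\trop(b)$ with values in $[0,\infty]$.

For $\Lambda\subset\Sigma_0$, let $\cI(\frB)^\Lambda$ be the category of pairs $(E',\vartheta)$, where $E'\in\cI(\frB)$ and $\vartheta$ is an endomorphism whose characteristic polynomial is locally constant with roots in $\Lambda$. The cohomology of a pair is the homotopy fibre of $\vartheta$ on $R\Gamma(\frB,E')$. It maps naturally to the cohomology of
\[\kappa^+(E',\vartheta)=(\kappa^*E',\ \kappa^*\nabla+\vartheta\,d\log z).\]
The functor $\kappa^+$ preserves the condition on exponents. It also reflects it, because locally on the interval of radii a test annulus of $\frB$ lifts to $\frU$ with constant $z$.

We need two lemmas to treat the first two surjections. For $f\in\bbQ_p[X]$ put $\|f\|=\sup_{\bbZ_p}|f|$. This is the largest absolute value of a coefficient of $f$ in the basis $\binom Xj$. Hence, if $\deg f\le d$, then $\|f'\|\le d\|f\|$ and the Gauss norm of $f$ is at most $p^d\|f\|$.

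\begin{lemma}\label{lem: polynomials}
Let $S\subset\Sigma_0$ be finite, $\alpha\in S$ and $n\ge1$. There are $\Pi_j\in\bbQ_p[X]$ of degree $O(j)$ with $\|\Pi_j\|\le e^{o(j)}$, such that $\Pi_j\equiv1$ modulo $(X-\alpha)^n$, and $\Pi_j\equiv0$ modulo $(X-\beta-i)^n$ whenever $\beta\in S$, $|i|\le j$ and $(\beta,i)\ne(\alpha,0)$.
\end{lemma}

\begin{proof}
Let $Q_j=\prod\frac{X-\beta-i}{\alpha-\beta-i}$, the product being over these pairs $(\beta,i)$. The factors with $\beta=\alpha$ give $\pm\binom{X-\alpha-1}j\binom{X-\alpha+j}j$. The factors with a fixed $\beta\neq\alpha$ give $\binom{X-\beta+j}{2j+1}/\binom{\alpha-\beta+j}{2j+1}$. Let $i_0\in[-j,j]$ be $p$-adically closest to $\alpha-\beta$. Then $|\alpha-\beta-i|\ge|i-i_0|_p$ for all $i$ in this range. So the last denominator has absolute value at least $|\alpha-\beta-i_0|$, which is $e^{-o(j)}$ since $\alpha-\beta$ is not Liouville. Take $\Pi_j=1-(1-Q_j^n)^n$.
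\end{proof}

\begin{lemma}\label{lem: Hadamard}
Let $R$ be a smooth dagger algebra of pure dimension, $E$ a finite projective $R$-module, and $\theta$ an operator on $E$ satisfying the Leibniz rule for a continuous derivation of $R$. Let $v\in E$, and let $f_j\in\bbQ_p[X]$ have degree $O(j)$ and $\|f_j\|\le e^{O(j)}$. If $f_j(\theta)v$ tends to zero geometrically for the supremum norm, then $\sum_jf_j(\theta)v$ converges in $E$.
\end{lemma}

\begin{proof}
By Noether normalisation \cite[\S1]{GK1}, $R$ is finite over $R_1=L[t_1,\dots,t_d]^\dagger$ with $d=\dim R$. It is flat over $R_1$, as both rings are regular. So $E$ is a direct summand of some $R_1^m$, and $\theta$ is given by a first order differential operator with coefficients in $R_1$. The Gauss norm of radius $1$ is equivalent to the supremum norm. For some $r_0>1$, the element $v$ has finite Gauss norm of radius $r_0$, and $\theta$ is bounded for this norm. Hence $f_j(\theta)v$ has norm $e^{O(j)}$ at radius $r_0$. The logarithm of the Gauss norm is convex in $\log r$, so the decay is still geometric at some radius $r>1$.
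\end{proof}

\begin{proposition}\label{prop: annuli}
For $\frU=\frZ_\Omega$ or $\frZ_a^*$, the functor $\kappa^+\colon\cI(\frB)^{\Sigma_0}\to\cI(\frU)$ is a cohomological equivalence. The statement on cohomology also holds for filtered colimits of pairs.
\end{proposition}

\begin{proof}
Let $E\in\cI(\frU)$ and $\theta=\theta_\lambda$. We first construct local bases of generalised eigensections. Fix $b\in\frB$ and a radius $r$ with $r_1(b)<r<r_2(b)$. Choose a dagger affinoid neighbourhood $B$ of $b$ and closed annuli $A_1\subset A_2$ such that $B\times A_2\subset\frU$, the radius $r$ is interior to $A_1$, and $A_1$ is interior to $A_2$. We may assume that $E$ has constant rank $n$ there.

The geometric fibres of $\kappa$ are test annuli. Let $\Xi$ consist of $b$ and the finitely many Shilov points of $B$. Let $S\subset\Sigma_0$ be the set of exponents of the fibres over $\Xi$. Fix $\alpha\in S$, and let $v$ be a section of $E$ on $B\times A_2$. On a fibre over $\Xi$, Remark \ref{rem: Fuchs} lets us write
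\[v=\sum_{\beta\in S,\ i\in\bbZ}v_{\beta,i}z^i,\qquad v_{\beta,i}\in E_\beta.\]
On $A_1$ the terms have norm $O(\delta^{|i|})$ for some $\delta<1$. On $E_\beta z^i$ the operator $\theta$ is $\beta+i+N_\beta$ with $N_\beta^n=0$. By Lemma \ref{lem: polynomials} and the bound on derivatives, $\Pi_j(\theta)v-v_{\alpha,0}$ has norm at most $e^{o(j)}\delta^j$ on this fibre of $B\times A_1$.

The supremum norm on $B\times A_1$ is attained over the Shilov points of $B$. So Lemma \ref{lem: Hadamard} applies to $f_j=\Pi_{j+1}-\Pi_j$, and $\Pi_j(\theta)v$ converges to an overconvergent section on $B\times A_1$. The limit is killed by $(\theta-\alpha)^n$, as this holds over the Shilov points. Over $b$ it restricts to $v_{\alpha,0}$. These restrictions span the space $E_\alpha$ of that fibre, since the sections $v$ span a dense subspace of its sections. Letting $\alpha$ vary, we find generalised eigensections $e_1,\dots,e_n$ which form a basis on $\{b\}\times A_1$. By compactness they form a basis on $B\times A_1$ after shrinking $B$.

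On every geometric fibre the $e_i$ are then a basis of the $n$-dimensional space $\bigoplus_\alpha E_\alpha$. So the matrix of $\theta$ is constant on fibres. Since $B$ is reduced, its entries lie in $\cO(B)$. It is block diagonal, with blocks $\alpha+N_\alpha$ and $N_\alpha$ nilpotent. Laurent expansion shows that the generalised $\alpha$-eigensections are exactly the $\cO_B$-linear combinations of the $e_i$ in the block $\alpha$.

Now factor $\kappa$ as
\[\frU\xrightarrow{\ \tau\ }\overline\frU=\{(b,r)\mid r_1(b)<r<r_2(b)\}\xrightarrow{\ \overline\kappa\ }\frB,\qquad\tau(b,z)=(b,|z|).\]
The map $\tau$ is proper, and $\overline\frU$ is homeomorphic to $\frB\times\bbR$ over $\frB$. Thus $R\overline\kappa_*\overline\kappa^{-1}=\mathrm{id}$, and a sheaf which is locally constant on the fibres of $\overline\kappa$ comes from $\frB$ \cite[\S2.7]{KS}. By the above, the generalised $\alpha$-eigensheaf in $\tau_*E$ is $\overline\kappa^{-1}E'_\alpha$ for a vector bundle $E'_\alpha$, and $E=\kappa^*E'$ with $E'=\bigoplus_\alpha E'_\alpha$. The Taylor isomorphism on $G^\circ\times\frU$ commutes with $\theta$. It therefore preserves generalised eigensections and descends to $G^\circ\times\frB$. Let $G'=G/\lambda(\bbG_m)$ act on $E'$ through $G\cap\ker z$, and put $\vartheta=\theta|_{E'}$. Then $E=\kappa^+(E',\vartheta)$. Morphisms also preserve generalised eigensections, so $\kappa^+$ is an equivalence.

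Finally, $R\tau_*E=\tau_*E$, and the stalks of $\tau_*E/\overline\kappa^{-1}E'$ consist of Laurent series without constant term which converge near a circle. As in Remark \ref{rem: Fuchs}, $\theta$ is bijective on them. So the Koszul complex of $\overline\kappa^{-1}E'$ is quasi-isomorphic to that of $R\tau_*E$. This persists under filtered colimits because $\tau$ is proper. We conclude by applying $R\Gamma(\overline\frU,-)$.
\end{proof}

For the other two surjections we use a form of the transfer theorem.

\begin{lemma}\label{lem: cone}
Let $R=\bigoplus_{i\ge0}R_i$ be a finitely generated graded $L$-algebra with $R_0$ reduced, generated over $R_0$ by elements $f_l$ of degrees $d_l>0$. Let $\kappa\colon\Spec R\to\Spec R_0$ be the projection. Let $\frB\subset(\Spec R_0)^{\mathrm{an}}$ be a subset in which every point has an affinoid neighbourhood, and put $\frU=\{x\mid\kappa(x)\in\frB,\ |f_l(x)|<1\}$. Suppose that a torus $G$ acts on $R$, that $G^\circ$ preserves $\frU$, and that a cocharacter $\nu$ induces the grading. Let $E$ be a $G^\circ$-equivariant bundle on $\frU$ such that $\theta=\theta_\nu$ is nilpotent at each point of the vertex section $\frB\subset\frU$. Then for every $G$-stable ideal $I\subset R_{>0}$, the Koszul complex of $IE$ has no cohomology on $\frU$. The same holds for filtered colimits of such $E$.
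\end{lemma}

\begin{proof}
For $B\subset(\Spec R_0)^{\mathrm{an}}$ and $r<1$ put $B(r)=\kappa^{-1}(B)\cap\{|f_l|\le r^{d_l}\}$. By Lemma \ref{lem: exhaustion}(1), it suffices to show that $\theta$ is bijective on germs of sections of $IE$ along $\{b\}(r)$. Such a germ $v$ is defined on $B(r')$ for an affinoid neighbourhood $B$ of $b$ in $\frB$ and some $r<r'<1$. As $B$ is reduced, $\theta^n=0$ on $E|_B$ for some $n$.

Choose $r<r''<r'$ and $\eta<1$ with $\eta^n>r''/r'$. The set $B(r')$ is stable under $\nu(\bbG_m^\circ)$. So there is an affinoid neighbourhood $B_1$ of $B$ in $(\Spec R_0)^{\mathrm{an}}$ such that the Taylor series of $v$ converges on $\{|t-1|\le\eta\}\times B_1(r')$. On $B_1(r')$ we therefore have
\[|f(\theta)v|\le c\,\|f\|\,\eta^{-\deg f}\qquad(f\in\bbQ_p[X]).\]
We may assume that $\theta^n=0$ on $E|_{B_1}$. Put
\[Q_j=\prod_{i=1}^j(1-X/i)^n,\qquad\Delta_j=(Q_j-Q_{j+1})/X.\]
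Both are divisible by $Q_j$, have degree at most $n(j+1)$, and have norm at most $(j+1)^n$. On $R_{\ge i}E/R_{>i}E$ we have $(\theta-i)^n=0$. Hence $Q_j(\theta)v$ and $\Delta_j(\theta)v$ lie in $R_{>j}E$.

The affinoid algebra of $B_1(r)$ consists of series $\sum g_i$ with $g_i\in R_i\otimes_{R_0}\cO(B_1)$, normed by $\max|g_i|r^i$ for norms $|g_i|$ independent of $r$. As $E$ is a summand of a free module, restriction from $B_1(r')$ to $B_1(r'')$ has norm $O((r''/r')^j)$ on $R_{>j}E$. So $Q_j(\theta)v$ and $\Delta_j(\theta)v$ tend to zero geometrically on $B_1(r'')$. Now $\sum_{j\geq0}\Delta_j(\theta)v$ is a preimage of $v$ in $IE$. If $\theta v=0$, then $v=Q_j(\theta)v$ for all $j$, and so $v=0$.
\end{proof}

\begin{proposition}\label{prop: cone}
\begin{enumerate}
\item For $\frU=\frZ$, or for $\frU=\frZ_a$ with $a\ne0$ and $\lambda(\rho)=0$, the functor $\kappa^+\colon\cI(\frB)^{\{0\}}\to\cI(\frU)$ is a cohomological equivalence. This remains true if the condition on exponents is dropped on both sides. The statement on cohomology also holds for filtered colimits of pairs.
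\item Suppose that $\lambda(\rho)=1$ and that $\mu(\rho)\le1$ for all rays $\mu$. Then $H\cong T'$, and $\kappa^*\colon\cI(\frZ')\to\cI(\frZ_0)$ is a cohomological equivalence.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Apply Lemma \ref{lem: cone} to $R=L[P]$ or $L[P]/(x^\rho-a)$, graded by $\lambda$, and to $I=R_{>0}$. It shows that restriction $E\mapsto(E|_\frB,\theta_\lambda)$ preserves cohomology whenever $E$ has nilpotent residues. Taking $H^0$ of internal Homs, we see that restriction is fully faithful. It has the right inverse $\kappa^+$, so both functors are equivalences. We saw that $\kappa^+$ preserves and reflects the condition on exponents.

(2) In the same way, it suffices to show that restriction from $\frZ_0$ to $\frZ'$ preserves cohomology. Let $\mu_0=\lambda,\mu_1,\dots,\mu_r$ be the rays with $\mu_i(\rho)=1$. Let $J_i\subset L[P]$ be spanned by the monomials on which $\mu_0,\dots,\mu_i$ are all positive. Then $J_0$ defines $D_\lambda$, and $J_r=(x^\rho)$ because $P$ is saturated. For $i\geq1$, the quotient $J_{i-1}/J_i$ is an ideal of $L[P_{\mu_i}]$ in positive $\lambda$-degrees. On this ring the $\lambda$-grading is induced by $\lambda-\mu_i$, which is a cocharacter of $H$. By Lemma \ref{lem: cone}, the Koszul complex of $E\otimes J_{i-1}/J_i$ has no cohomology. These modules are the graded pieces of the kernel of restriction.
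\end{proof}

\subsection{Extension and descent}

We now drop the assumption $Y=Y_\lambda$.

\begin{corollary}\label{cor: automatic}
A $T^\circ$-equivariant bundle on $\frZ$ with nilpotent residues has exponents in $\bbZ$.
\end{corollary}

\begin{proof}
We use induction on the rank of $P^\gp$. If a monomial test annulus specialises into some $Y_\lambda$, apply Proposition \ref{prop: cone}(1) to $Y_\lambda$. Otherwise all monomials have absolute value $1$ on it, so it is a constant map.
\end{proof}

\begin{theorem}\label{thm: extension}
The following restriction functors are cohomological equivalences:
\begin{enumerate}
\item $\cI(\frZ^*)\to\cI(\frZ_\Omega)$, for every open polyhedron $\Omega\ni0$;
\item $\cI(\frZ)\to\cI(\frZ^*)$, for $\Sigma=\bbZ$;
\item $\cI(\frZ_a)\to\cI(\frZ_a^*)$, for $\Sigma=\bbZ$ and $a\ne0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write the inclusion as $\frU_2\subset\frU_1$, and use induction on the rank of $P^\gp$. The space $\frU_1$ is covered by $\frU_2$ and the open sets $\frU_1\cap{]Y_\lambda[}$, where in (3) we only use rays with $\lambda(\rho)=0$. For (1) this holds because a point which specialises to no $Y_\lambda$ has $\trop=0$. For (2) and (3), $\frU_1\setminus\frU_2$ lies in the corresponding divisors $D_\lambda$. Every test annulus lies in a member of this covering, so objects of $\cI(\frU_1)$ can be glued along it. By gluing and the Mayer--Vietoris spectral sequence, it suffices to treat intersections of the $Y_\lambda$. If there is no such ray, then $\frU_1=\frU_2$.

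We may thus assume $Y=Y_\lambda$. Propositions \ref{prop: annuli} and \ref{prop: cone} identify our functor, together with its effect on cohomology, with the restriction $\cI(\frB_1)^{\Sigma_0}\to\cI(\frB_2)^{\Sigma_0}$. Here $\frB_2\subset\frB_1$ is an inclusion of the same type for $P_\lambda$. By induction $\cI(\frB_1)\to\cI(\frB_2)$ is a cohomological equivalence. Its effect on idempotents of $\cO$ shows that the connected components of $\frB_1$ and $\frB_2$ correspond. So the condition on the characteristic polynomial of $\vartheta$ is the same on both sides, and the result for pairs follows.
\end{proof}

The last ingredient is a variant of Frobenius descent. It will handle components of arbitrary multiplicity.

\begin{lemma}\label{lem: isogeny}
Let $\frU$ and $\frB$ be spaces as in Notation \ref{not: toric}, with tori $G$ and $G'$, such that $\frU=\frU^*$ and $\frB=\frB^*$. Let $G\to G'$ be an isogeny of degree $d$, and let $f\colon\frU\to\frB$ be a compatible torsor under its kernel. Let $\Gamma$ be the $p$-part of the kernel. Assume that $\bbZ_p\cap d^{-1}\Sigma=\Sigma$. For $E\in\cI(\frU)$ put $f_\flat E=(f_*E)^\Gamma$. Then
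\[f_\flat E\in\cI(\frB),\qquad R\Gamma(\frB,f_\flat E)\cong R\Gamma(\frU,E),\]
and $E$ is a direct summand of $f^*f_\flat E$. If $d$ is a power of $p$, then $f^*$ is a cohomological equivalence.
\end{lemma}

\begin{proof}
The group $\Gamma$ lies in $G^\circ$, and $G^\circ\to G'^\circ$ is a $\Gamma$-torsor. So $f_\flat E$ is a $G'^\circ$-equivariant bundle. Let $h$ be a monomial test annulus of $\frB$, and let $[d]$ be the map $w\mapsto w^d$. The torsor $f$ splits along $h\circ[d]$, so $[d]^*h^*f_*E$ has a constant matrix with eigenvalues in $\Sigma$. As $h^*f_\flat E$ is a summand of $[d]_*[d]^*h^*f_*E$, it has a constant matrix with eigenvalues $\beta\in d^{-1}\Sigma$. An eigenvector $v$ has Taylor series $t^\beta v$. This converges for $|t-1|<1$, which forces $\beta\in\bbZ_p$. Hence $\beta\in\Sigma$.

By Lemma \ref{lem: exhaustion}(2), pull-back along the projection $G^\circ\times\frU\to\frU$ is bijective on cohomology. So all its sections induce the same map, and the points of $G^\circ$ act trivially on the cohomology of $E$. Applying this to $\Gamma$ over a finite extension of $L$ gives the isomorphism. Finally, $E$ descends to $\frU/\Gamma$, and $f_\flat E$ is the direct image of the descended bundle under the finite \'etale map $\frU/\Gamma\to\frB$. The remaining assertions follow.
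\end{proof}

\section{The Hyodo--Kato correspondence}\label{sec: correspondence}

We return to the cases (L) and (P), and fix an evaluation datum $\xi$. The main point is that an isocrystal on a single fibre comes from an absolute isocrystal locally for coverings, up to a direct summand.

\begin{proposition}\label{prop: local}
Suppose that $Y$ has a toric frame and that $Y=Y_\lambda$ for a ray with $m=\lambda(\rho)>0$.
\begin{enumerate}
\item For every $E\in\cI(Y/V^\varnothing)$, the map $\psi_\xi$ is a quasi-isomorphism for $M=E\otimes\cA$.
\item Every object of $\cI(Y/V^a)$ is a direct summand of some $\Psi_\xi(E\otimes\cA)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Use the notation of \S\ref{subsec: ray}, with $\frB=\frZ'$ in case (L) and $\frB=\frZ'^{\,*}$ in case (P). Write $s=z^mg$ with $g$ a character of $T'$. In case (L) we have $m=1$, and we take $z=s$.

By Propositions \ref{prop: annuli} and \ref{prop: cone}, $E=\kappa^+(E',\vartheta)$. Treating each connected component of $\frB$ and each eigenvalue separately, we may assume that $\vartheta=\beta+N$ with $N$ nilpotent. Choose $i\in\bbZ$ with $i\equiv\beta$ modulo $m\bbZ_p$. Then $\alpha=(i-\beta)/m$ lies in $\Sigma$. In case (L) we take $i=\alpha=\beta=0$. Multiplication by $z^{-i}s^\alpha\exp(uN/m)$ is a horizontal isomorphism
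\[\kappa^*\bigl(E',\nabla+(\alpha-N/m)\,d\log g\bigr)\otimes\cA\xrightarrow{\ \cong\ }E\otimes\cA.\]
So for (1) we may assume that $E=\kappa^*E'$.

For $\alpha\in\Sigma_0$, let $i_\alpha$ be the integer with $m\alpha-i_\alpha\in\Sigma_0$, and put $y_\alpha=z^{-i_\alpha}s^\alpha$. Then $E\otimes\cA$ is the image under $\kappa^+$ of a filtered colimit of pairs, namely $\bigoplus_\alpha E'y_\alpha[u]$. On the summand $\alpha$, its connection and its endomorphism are
\[\nabla+(\alpha-\partial_u)\,d\log g\qquad\text{and}\qquad\vartheta=(m\alpha-i_\alpha)-m\partial_u.\]
This $\vartheta$ is surjective, with kernel $E''=\bigoplus_{m\alpha\in\bbZ}E'y_\alpha$. The last sum is finite. The same two propositions now give
\begin{equation}\label{eq: local HK}
R\Gamma(\frB,E'')\xrightarrow{\ \cong\ }R\Gamma_\HK(Y,\kappa^*E'\otimes\cA).
\end{equation}

In case (L) we have $E''=E'$, and the composite of \eqref{eq: local HK} with $\psi_\xi$ is pull-back along $\kappa\colon\frZ_a\to\frZ'$. Both assertions follow once we know that $\kappa^*\colon\cI(\frZ')\to\cI(\frZ_a)$ is a cohomological equivalence. For $a=0$ this is Proposition \ref{prop: cone}(2).

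Now let $a\ne0$, in either case. Let $\Omega\subset\Hom(P_\lambda,\bbR)$ be the image of
\[\{v\mid v(\rho)=-\log|a|,\ v(\gamma_l)>0\text{ for all }l\}.\]
It is an open polyhedron. It contains $0$, because the displayed set contains a positive multiple of $\lambda$. By \eqref{eq: tube}, $\kappa$ restricts to the $\mu_m$-torsor
\[f\colon\frZ_a^*\to\frZ'_\Omega,\qquad z^m=a/g,\]
which is compatible with the isogeny $H\to T'$.

In case (L), $f$ is an isomorphism. By Theorem \ref{thm: extension}, the second arrow and the composite in
\[\cI(\frZ')\xrightarrow{\ \kappa^*\ }\cI(\frZ_a)\longrightarrow\cI(\frZ_a^*)=\cI(\frZ'_\Omega)\]
are cohomological equivalences. Hence so is $\kappa^*$.

In case (P), evaluation sends the generator $y_\alpha$ of a summand of $E''$ to $\chi(\alpha)z^{-m\alpha}$. Modulo $m$, these integers $m\alpha$ run once through the multiples of the $p$-part of $m$. So evaluation identifies $E''|_{\frZ'_\Omega}$ with $f_\flat f^*E'$. The composite of \eqref{eq: local HK} with $\psi_\xi$ is
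\[R\Gamma(\frZ'^{\,*},E'')\to R\Gamma(\frZ'_\Omega,f_\flat f^*E')\to R\Gamma(\frZ_a^*,f^*E').\]
It is a quasi-isomorphism by Theorem \ref{thm: extension}(1) and Lemma \ref{lem: isogeny}. For (2), let $E_a\in\cI(\frZ_a^*)$. By the same two results, $f_\flat E_a$ extends to some $E'\in\cI(\frZ'^{\,*})$, and $E_a$ is a summand of $f^*f_\flat E_a=\Psi_\xi(\kappa^*E'\otimes\cA)$.
\end{proof}

\begin{theorem}\label{thm: main}
In both cases \textup{(L)} and \textup{(P)}, the functor $\Psi_\xi$ of \eqref{eq: Psi} is a tensor equivalence, and $\psi_\xi$ is a quasi-isomorphism for every $M\in\HK(Y)$.
\end{theorem}

\begin{proof}
We start with $\psi_\xi$. By Zariski descent and Construction \ref{con: toric}, we may assume that $Y$ has a toric frame. We may also assume that $Y$ has a finite closed covering on whose members $M$ is a summand of some $E\otimes\cA$. Since $x^\rho$ vanishes on $Y$, the $Y_\lambda$ with $\lambda(\rho)>0$ cover $Y$. Intersect the two closed coverings. Proposition \ref{prop: local}(1) applies to all members of the resulting covering and to their intersections. So $\psi_\xi$ is a quasi-isomorphism by descent.

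This applies to every locally closed subscheme of $Y$. Taking $H^0$ of the internal Hom of $M$ and $M'$, we see that on each $\cS$-frame the horizontal $\cA$-linear maps $M\to M'$ correspond bijectively to the horizontal maps $\Psi_\xi M\to\Psi_\xi M'$. These bijections commute with pull-back. Hence $\Psi_\xi$ is fully faithful, on $Y$ and on all its subschemes.

Let $E_a\in\cI(Y/V^a)$. Choose a covering whose members satisfy the hypothesis of Proposition \ref{prop: local}. On each member, $E_a$ is the image of an idempotent of some $\Psi_\xi(E\otimes\cA)$. By full faithfulness the idempotent lifts, so $E_a$ comes there from a summand of $E\otimes\cA$. Again by full faithfulness, the gluing data of $E_a$ lift uniquely and satisfy the cocycle condition. Gluing on each frame gives $M\in\HK(Y)$ with $\Psi_\xi M\cong E_a$.
\end{proof}

This proves Theorem \ref{thm: B}, and Theorem \ref{thm: A} except for its last sentence. For the rest of this section we work in case (L).

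\begin{corollary}
Let $Y$ be saturated over $k^0$, and let $E$ be a log overconvergent isocrystal on $Y/W^\varnothing$ with nilpotent residues. Then the Hyodo--Kato map
\[R\Gamma_\HK(Y,E[u])\otimes_FK\to R\Gamma_\rig(Y/V^\sharp,E)\]
is a quasi-isomorphism for every branch of the logarithm.
\end{corollary}

\begin{proof}
By Corollary \ref{cor: automatic}, $E\otimes_FK$ lies in $\cI(Y/V^\varnothing)$.
\end{proof}

\begin{remark}
Saturation cannot simply be omitted in case (L). Let $Y$ be the log point with $s=z^m$, where $m>1$ is prime to $p$. Then $H^0_\HK(Y,\cO[u])=K$, whereas $H^0_\rig(Y/V^\sharp)=K(\pi^{1/m})$.
\end{remark}

The monodromy operator is replaced by an action of the additive group on the category. For $c\in K$, let $\tau_c\colon\HK(Y)\to\HK(Y)$ be base change along the horizontal automorphism $u\mapsto u-c$ of $\cA$. Then $\tau_c\tau_{c'}=\tau_{c+c'}$, and $\tau_c(E[u])\cong E[u]$ for absolute $E$. Branches of the logarithm are taken to vanish on Teichm\"uller representatives.

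\begin{proposition}\label{prop: branch}
We have $\Psi_{a,c+c'}=\Psi_{a,c}\circ\tau_{c'}$. For a fixed branch $\log_q$, the functor $\Psi_{\pi,\log_q\pi}$ is independent of $\pi$ up to canonical isomorphism.
\end{proposition}

\begin{proof}
The first statement is clear. Let $\pi'=v\pi$. If $v$ is a Teichm\"uller representative, passing from $\pi$ to $\pi'$ amounts to replacing $s$ by $vs$, on $Y$ and on all frames. This changes neither $d\log s$, nor the fibres in question, nor the value of $u$.

So let $v\in1+\frm$. For $M=E[u]$, both functors give the restriction of $E$ to $V^\sharp$-frames. It suffices to show that this identification is compatible with morphisms, for then it passes to summands and glues. Using internal Homs, we are reduced to a horizontal section $\phi=\sum\phi_iu^i$ of some $E[u]$ on a toric frame. Choose $t\in T^\circ(K)$ with $t^\rho=v$. Translation by $t$ is an isomorphism of $V^\sharp$-frames $\frZ_\pi\to\frZ_{\pi'}$. The group $T^\circ$ acts on $E[u]$ with $t^*u=u-\log v$, and horizontal sections are invariant. So $\phi=\sum(t^*\phi_i)(u-\log v)^i$. Putting $u=-\log_q\pi$ gives
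\[\phi|_{u=-\log_q\pi}=t^*\bigl(\phi|_{u=-\log_q\pi'}\bigr),\]
as required.
\end{proof}

This completes the proof of Theorem \ref{thm: A}. Frobenius was not used so far, but it acts on the categories.

\begin{proposition}\label{prop: Frobenius}
Let $Y$ be saturated over $k^0$. Pull-back by the absolute Frobenius is a cohomological equivalence from $\cI(Y/W^0)$ to itself.
\end{proposition}

\begin{proof}
By descent, as in Theorem \ref{thm: main}, we may work in the situation of Proposition \ref{prop: local}. Lift Frobenius by the Witt vector Frobenius $\sigma$ and by multiplication by $p$ on $P$. This lift commutes with $\kappa$. By Proposition \ref{prop: cone}(2) and Theorem \ref{thm: extension}(2), it suffices to treat $\cI(\frZ'^{\,*})$. On $\frZ'^{\,*}$ the lift is the composite of a $T'[p]$-torsor and a $\sigma$-linear isomorphism. So Lemma \ref{lem: isogeny} applies.
\end{proof}

\begin{corollary}
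Let $\cX$ be connected, strictly semistable and adic over $V^\sharp$, with special fibre $Y$ and generic fibre $\frX$. Let $x\in\cX(V)$ have reduction $y$ outside the horizontal divisor. Then $\cI(Y/W^0)$ and $\cI(Y/V^\sharp)$ are neutral Tannakian, with fibre functors at $y$ and $x$. Each branch of the logarithm gives an isomorphism of their Tannaka groups
\[\pi_1(Y/W^0,y)\otimes_FK\cong\pi_1(\frX,x),\]
and Frobenius induces a $\sigma$-linear automorphism of $\pi_1(Y/W^0,y)$.
\end{corollary}

\begin{proof}
For $a\ne0$, Theorem \ref{thm: extension}(3) and descent identify $\cI(Y/V^a)$ with the category of punctured isocrystals with exponents in $\bbZ$. This category is rigid and abelian, since horizontal maps on smooth spaces have locally free kernels and cokernels. Theorem \ref{thm: main} for $V=W$ and $a=0,p$ shows the same for $\cI(Y/W^0)$. As $\frX$ is connected with a rational point, the endomorphism ring of the unit object is $K$ over $V^\sharp$, and hence $F$ over $W^0$. The equivalences commute with restriction to $y\cong k^0$, where they are the identity on vector spaces. Finally, $\cI(Y/V^0)$ consists of the objects of $\cI(Y/W^0)$ with an action of $K$, so its Tannaka group is obtained by extending scalars. We conclude by Theorem \ref{thm: A} and Proposition \ref{prop: Frobenius}.
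\end{proof}

\section{Example: a curve of genus two}\label{sec: example}

We now exhibit connections to which Theorem \ref{thm: A} applies, but which cannot be reached from absolute coefficients with nilpotent residues. Let $\cX$ be a strictly semistable curve whose special fibre $Y=Y_1\cup Y_2$ consists of two projective lines meeting at $0,1,\infty$. Each $Y_i$ maps to the projective line $Y_i'$ with the log structure of these three points. Put
\[N=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
E_1=\Bigl(\cO^2,d+N\,d\log\frac t{t-1}\Bigr),\qquad
E_2=\Bigl(\cO^2,d-N\,d\log\frac t{t-1}\Bigr).\]
Then $E_i$ is a unipotent isocrystal on $Y_i'/V^\varnothing$, and we pull it back to $Y_i$. The residues of $E_1$ are $(N_0,N_1,N_\infty)=(N,-N,0)$.

At the node $j$ use the frame $xy=s$, where $x$ is a coordinate on $Y_1$. By Proposition \ref{prop: cone}(1) there are unique isomorphisms
\[E_1\cong(\cO^2,d+N_j\,d\log x),\qquad E_2\cong(\cO^2,d-N_j\,d\log y)\]
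which are the identity at the origin. If $g_j\in\mathrm{GL}_2(K)$ commutes with $N_j$, then $g_j\exp(-uN_j)$ is a horizontal isomorphism $E_1[u]\to E_2[u]$ at this node. Let $M\in\HK(Y)$ be obtained by gluing with $g_0=g_1=1$ and $g_\infty=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.

\begin{proposition}
The connections $\Psi_{\pi,c}M$ on the generic fibre, for $c\in K$, are simple and pairwise non-isomorphic objects of $\cI(Y/V^\sharp)$. None of them is a subquotient of the restriction of an isocrystal on $Y/V^\varnothing$ with nilpotent residues.
\end{proposition}

\begin{proof}
By the proof of Proposition \ref{prop: local} and descent, $E'\mapsto E'[u]$ is an equivalence $\cI(Y_i'/V^\varnothing)\to\HK(Y_i)$. The only subobject of rank one of $E_i$ is $\ker N$. It is not preserved by $g_\infty$, so $M$ is simple.

The module $\tau_cM$ has gluing matrices $g_j\exp(cN_j)$. An isomorphism $\tau_cM\to M$ consists of automorphisms $A_i$ of the $E_i$, and these are constant matrices. The conditions at the nodes $0$ and $1$ give
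\[A_2\exp(cN)=A_1=A_2\exp(-cN),\]
so $c=0$. The first assertion now follows from Theorem \ref{thm: main} and Proposition \ref{prop: branch}. If $E$ is absolute, the functors $\tau_c$ fix $E[u]$ and permute its finitely many simple constituents. The orbit of $M$ is infinite, so none of its members is among them.
\end{proof}

\section{Liouville exponents}\label{sec: Liouville}

It remains to prove Theorem \ref{thm: C}. Let $Y=\Spec k[x,y]/(xy)$ with $s=xy$, framed by the affine plane. For every $a\in\frm$, the tube of $\{x\ne0\}$ in $\frZ_a$ is the dagger circle $\frU=\{|x|=1\}$. This is the canonical identification meant in Theorem \ref{thm: C}. The equivalences of Theorems \ref{thm: A} and \ref{thm: B} respect it, since over $\{x\neq0\}$ every evaluation functor sends $\kappa^*E'\otimes\cA$ to $E'$.

We use the rank one case of the $p$-adic Fuchs theorem (\cite{CM}, \cite[Thm.\,13.6.1]{Ke2}). It states that a line bundle with connection on an open annulus, whose Taylor series converges for $|t-1|<1$, has a basis $e$ with $\theta e=\beta e$ and $\beta\in\bbZ_p$. Here $\theta$ is the action of $x\partial_x$. No condition on $\beta$ is needed in rank one.

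Let $\alpha\in\Sigma$ be Liouville. After replacing $\alpha$ by $-\alpha$ if necessary, we have
\[r=\liminf_{n\to+\infty}|\alpha-n|^{1/n}<1.\]
Theorem \ref{thm: C} is contained in the following statement, which holds for any coefficient field $L$.

\begin{proposition}
Assume that $|\pi|^2>r$, and let $b\in\frm$ satisfy $|b|<|\pi|^2$. There is an extension $0\to E_1\to E\to E_2\to0$ of isocrystals on $Y/V^\sharp$ with exponents in $\Sigma$ whose restriction to $\frU$ is not isomorphic to the restriction of any extension of isocrystals on $Y/V^b$.
\end{proposition}

\begin{proof}
The series $f=\sum_{n\ge1}\pi^{2n}x^{-n}$ is overconvergent on $\frZ_\pi=\{|\pi|\le|x|\le1\}$. Let $E$ have the basis $e_1,e_2$ with
\[\theta e_1=\alpha e_1,\qquad\theta e_2=fe_1,\]
and let $E_1=\cO e_1$. The Taylor series of $e_1$ and $e_2$ are
\[t^\alpha e_1\qquad\text{and}\qquad e_2+\Bigl(\int_1^tf(t'x)\,t'^{\alpha}\,d\log t'\Bigr)e_1.\]
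They converge for $|t-1|<1$. So $E$ is an isocrystal. It has exponents in $\Sigma$, because $E_1$ and $E_2$ do.

Suppose that $0\to E_1'\to E'\to E_2'\to0$ is an extension on $Y/V^b$ with the same restriction to $\frU$. The space $\frZ_b$ contains $\{|b|<|x|\le1\}$ as an open subset, also when $b=0$. On the open annulus $|b|<|x|<1$, each $E_i'$ has a basis which is an eigenvector of $\theta$. Near $|x|=1$ it also has the basis $e_i$. Two such bases differ by a constant times a power of $x$. Hence $e_i$ extends to a basis of $E_i'$ on $|b|<|x|\le1$.

Choose $\delta\in p^\bbQ$ with $|b|<\delta<|\pi|^2$. On the dagger affinoid $\delta\le|x|\le1$, lift the basis of $E_2'$ to a section $e_2'$ of $E'$, and write $\theta e_2'=f'e_1$. On $\frU$ we have $e_2=e_2'+ge_1$ for a function $g$, so $f-f'=(x\partial_x+\alpha)g$. The coefficients of $x^{-n}$ satisfy
\[\pi^{2n}-f'_{-n}=(\alpha-n)g_{-n}.\]
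Here $|f'_{-n}|=O(\delta^n)$ and $|g_{-n}|=O(1)$. It follows that $|\alpha-n|\ge c\,|\pi|^{2n}$ for some $c>0$ and all large $n$. This contradicts $r<|\pi|^2$.
\end{proof}

\end{document}
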